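\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Efimov's Theorem for Properly Immersed\\ Hypersurfaces of $\R^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X:M^n\to\R^{n+1}$, $n\ge3$, be a properly immersed noncompact
hypersurface with principal curvatures $k_1,\dots,k_n$. If for some $c>0$ and
all $i\ne j$ we have $|k_ik_j|\ge c$, then:

\noindent a) the Gauss map is injective and its image is convex;

\noindent b) the scalar curvature vanishes somewhere.

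\noindent It follows that no properly immersed hypersurface of $\R^5$ has Ricci
curvature bounded above by a negative constant. This proves the conjecture of
Reilly and Yau for proper immersions in its first open dimension, with no
further assumption on the curvature.
\end{abstract}

\section{Introduction}

Efimov \cite{E} proved that no complete surface immersed in $\R^3$ has Gauss
curvature bounded above by a negative constant. A detailed account is given in
\cite{KM}, and an extension to ends of surfaces in \cite{GMT}. Reilly and Yau
proposed the following generalization (see \cite{Y} and \cite{SX}).

\medskip
\noindent\textbf{Conjecture.} \emph{No complete hypersurface of $\R^{n+1}$
satisfies $\Ric\le-c$ with $c>0$.}
\medskip

Chern \cite{C} had proved this for entire graphs. Smyth and Xavier \cite{SX}
proved it for $n=3$. For $n\ge4$ they proved it when the sectional curvature
does not take every real value, that is, when it has a global upper or lower
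bound. To our knowledge, the conjecture has remained open without such a bound
for every $n\ge4$, even for hypersurfaces that are closed subsets of
$\R^{n+1}$.

In this paper a hypersurface is a $C^\infty$ immersion $X:M\to\R^{n+1}$ of a
connected $n$-manifold without boundary. Its principal curvatures are
$k_1,\dots,k_n$, and $H=k_1+\dots+k_n$. Our main result is the following.

\begin{main}\label{A}
Let $X:M^4\to\R^5$ be a complete hypersurface with $\Ric\le-c<0$. Then there is
a ball $B\subset\R^5$ such that $|H|$ is unbounded on $X^{-1}(B)$. In
particular, no properly immersed hypersurface of $\R^5$ satisfies
$\Ric\le-c<0$.
\end{main}

Theorem \ref{A} applies, for instance, to every regular level set of a smooth
function on $\R^5$. It contains the case $n=4$ of the result of Smyth and Xavier
(Remark \ref{r:SX}). It does not settle the whole conjecture. We leave open the
dimensions $n\ge5$ and, for $n=4$, non-proper immersions whose mean curvature
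blows up inside a bounded part of $\R^5$.

We deduce Theorem \ref{A} from a result that holds in every dimension $n\ge3$.
Its hypotheses are:
\begin{itemize}
\item[(H1)] there is $c>0$ such that $|k_ik_j|\ge c$ on $M$ whenever $i\ne j$;
\item[(H2)] for each bounded set $B\subset\R^{n+1}$, all the $|k_i|$ are bounded
away from zero on $X^{-1}(B)$.
\end{itemize}
Condition (H1) allows one principal curvature to tend to zero. If $X$ is proper,
then it is complete, and (H2) follows from (H1) by compactness.

\begin{main}\label{B}
Let $X:M^n\to\R^{n+1}$, $n\ge3$, be a complete, oriented, noncompact
hypersurface satisfying {\rm(H1)} and {\rm(H2)}. Then:
\begin{itemize}
\item[a)] the Gauss map is a diffeomorphism of $M$ onto a convex open subset of
an open hemisphere;
\item[b)] the scalar curvature of $M$ vanishes somewhere.
\end{itemize}
\end{main}

The method comes from the work of Gutierrez, Pires and Rabanal \cite{GPR} on
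planar vector fields, which builds on \cite{G,FGR}. There, a restriction on the
eigenvalues of the derivative is used to rule out unbounded half-Reeb
components, and this leads to injectivity. Green's formula then turns the total
divergence into an index at infinity. We use both steps. The first is applied to
the Hamiltonian fields of plane sections of the support function, and the second
to a vector field on $M$.

The plan of showing that the Gauss image has no concave boundary points, and
hence is convex, is Efimov's. His lemma on concave points requires a negative
Hessian determinant, and plane sections of the support function need not have
this property when $n\ge3$. The main new step is Proposition \ref{p:concave},
which makes no assumption on the sign of the determinant.

The paper is organized as follows. Section \ref{s:gauss} introduces lifts of the
Gauss map and their support functions. Section \ref{s:plane} contains the planar
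estimates. Parts a) and b) of Theorem \ref{B} are proved in Sections
\ref{s:inj} and \ref{s:index}. Theorem \ref{A} is proved in Section
\ref{s:proof}.

\section{Lifts of the Gauss map}\label{s:gauss}

In Sections \ref{s:gauss}, \ref{s:inj} and \ref{s:index}, $X$ satisfies the
hypotheses of Theorem \ref{B}. Let $N:M\to\Sp^n$ be the Gauss map. We define the
shape operator $A$ by $dN=dX\circ A$. By (H1), $A$ is invertible, so $N$ is a
local diffeomorphism.

\begin{lem}\label{l:lift}
Let $\gamma:[0,1]\to\Sp^n$ be a $C^1$ path, and let $\tilde\gamma:[0,1)\to M$ be
a path with $N\circ\tilde\gamma=\gamma$ on $[0,1)$. If $X\circ\tilde\gamma$ is
bounded, then $\tilde\gamma$ extends continuously to $[0,1]$.
\end{lem}

\begin{proof}
By (H2) there is $\kappa>0$ such that all $|k_i|\ge\kappa$ along
$\tilde\gamma$. Hence the length of $\tilde\gamma$ is at most $\kappa^{-1}$
times that of $\gamma$. Since $M$ is complete, $\tilde\gamma$ has a limit.
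\end{proof}

After a rotation, any open hemisphere is parametrized by the central projection
\[
\nu(p)=\frac{(p,-1)}{\sqrt{1+|p|^2}},\qquad p\in\R^n .
\]
The map $\nu$ is $1$-Lipschitz and takes segments to arcs of great circles. A
\emph{lift} over a set $E\subset\R^n$ is a continuous map $\sigma:E\to M$ with
$N\circ\sigma=\nu$. We use the following standard properties of local
diffeomorphisms.
\begin{itemize}
\item Two lifts over a connected set coincide if they agree at one point.
\item If a segment has a lift, so do all nearby segments with nearby initial
points in $M$, and these lifts vary continuously.
\item A lift over a compact convex set extends to a neighborhood of that set.
\end{itemize}

The \emph{support function} of a lift $\sigma$ over an open set is
\[
h(p)=\langle X(\sigma(p)),(p,-1)\rangle .
\]
The vector $(p,-1)$ is normal to the hypersurface at $\sigma(p)$. Therefore
\begin{equation}\label{e:X}
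X\circ\sigma=\bigl(\nabla h,\ \langle p,\nabla h\rangle-h\bigr).
\end{equation}

\begin{lem}\label{l:det}
For all $v,w\in\R^n$,
\[
\bigl|D^2h(v,v)\,D^2h(w,w)-D^2h(v,w)^2\bigr|\le c^{-1}|v\wedge w|^2 .
\]
Thus the restriction of $h$ to any affine $2$-plane has bounded Hessian
determinant.
\end{lem}

\begin{proof}
Put $Y=X\circ\sigma$. By \eqref{e:X}, the expression inside the absolute value
is
\[
\langle dY(v)\wedge dY(w),\ (v,0)\wedge(w,0)\rangle .
\]
Identifying each tangent space of $M$ with its image under $dX$, we have
$dY=A^{-1}d\nu$. The eigenvalues of $A^{-1}$ on bivectors are the numbers
$(k_ik_j)^{-1}$ with $i<j$. By (H1),
\[
|dY(v)\wedge dY(w)|\le c^{-1}|d\nu(v)\wedge d\nu(w)|\le c^{-1}|v\wedge w|.
\qedhere
\]
\end{proof}

\section{Half-Reeb estimates in the plane}\label{s:plane}

In this section $h$ is a smooth function of two variables. If
$|\det D^2h|\le1$, the real eigenvalues of the derivative of the Hamiltonian
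field $(-h_r,h_s)$ lie in $[-1,1]$. At a point where $h_s$ has an extremum along
a line $r=\text{const}$, the transversal derivative $h_{sr}$ is one of these
eigenvalues. This is the observation used to control half-Reeb components in
\cite{G,FGR}. We need it in the following form.

\begin{lem}\label{l:sweep}
Let $\mathcal C$ be a compact subset of the $(s,r)$-plane contained in
$\{r\le r_1\}$, and let $r_0<r_1$. Let $h$ be smooth near $\mathcal C$, with
$|\det D^2h|\le1$. Suppose that, for some constants $m$ and $\varepsilon$,
\[
|h_s-m|\le\varepsilon\quad\text{on }\partial\mathcal C\cap\{r>r_0\}.
\]
Then $|h_s-m|\le\varepsilon+r_1-r_0$ on $\mathcal C\cap\{r>r_0\}$.
\end{lem}

\begin{proof}
Fix $\lambda>1$ and $r'>r_0$ with $\mathcal C\cap\{r\ge r'\}\ne\emptyset$. Let
$q$ be a maximum point of $F=h_s+\lambda(r-r_1)$ on this set.

Suppose that $q$ is interior to $\mathcal C$. Then $F_s(q)=0$ and
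$F_r(q)\le0$. The first relation says $h_{ss}(q)=0$, so
$h_{sr}(q)^2=|\det D^2h(q)|\le1$. This gives $F_r(q)\ge\lambda-1>0$, a
contradiction.

Hence $q\in\partial\mathcal C$, and $F(q)\le m+\varepsilon$. It follows that
$h_s\le m+\varepsilon+\lambda(r_1-r_0)$ on $\mathcal C\cap\{r\ge r'\}$. Letting
$\lambda\to1$ and $r'\to r_0$ gives the upper bound. The lower bound follows by
considering $-h$.
\end{proof}

Next we show that the gradient cannot blow up along the normal at a concave
boundary point.

\begin{prop}\label{p:concave}
Let $\kappa>0$, and let $U$ be an open neighborhood of the origin in $\R^2$. Let
$h$ be smooth on $U\cap\{y+\kappa x^2>0\}$, with $\det D^2h$ bounded. Then
$\nabla h(0,y)$ remains bounded as $y\downarrow0$.
\end{prop}

\begin{proof}
After rescaling $x$ and multiplying $h$ by a constant, we may assume that
$\kappa=2$ and $|\det D^2h|\le1$. Choose $a>0$ with $Q=[-a,a]^2\subset U$, and
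put
\[
\eta=y+x^2,\qquad \Omega=\bigl(Q\cap\{\eta\ge0\}\bigr)\setminus\{(0,0)\}.
\]
Then $h$ is smooth near every point of $\Omega$.

\smallskip
\emph{Step 1: the derivative $h_x$.} The lateral sides and the top of
$[-a,a]\times[0,a]$ form a compact subset of $\Omega$, so $h_x$ is bounded on
them. Apply Lemma \ref{l:sweep} to the rectangles $[-a,a]\times[r_0,a]$ with
$r_0>0$. The resulting bound does not depend on $r_0$. Hence $h_x$ is bounded on
$[-a,a]\times(0,a]$.

\smallskip
\emph{Step 2: reduction to a dyadic estimate.} Put $g=h_y$. For $t>0$, let
$G(t)$ be the maximum of $g$ on the compact set
\[
\bigl(\Omega\cap\{\eta\ge t\}\bigr)\ \cup\
\bigl(\Omega\setminus(-a/2,a/2)^2\bigr).
\]
We shall prove that, for all sufficiently small $t$,
\begin{equation}\label{e:dyadic}
G(t/2)\le G(t)+11\sqrt t .
\end{equation}
Summing over dyadic values of $t$ then shows that $g$ is bounded above on
$\Omega\cap\{\eta>0\}$. The same argument applied to $-h$ bounds $g$ from below.
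So it suffices to prove \eqref{e:dyadic}.

We may assume that $\Lambda=G(t/2)-G(t)$ is positive. Then there is a point
$P=(x_0,y_0)\in(-a/2,a/2)^2$ with $\eta(P)\ge t/2$ and $g(P)=G(t)+\Lambda$.
Introduce the coordinates
\[
u=x-x_0,\qquad v=y-y_0+2x_0(x-x_0).
\]
This affine change has determinant one, so it preserves area and $\det D^2h$.
In the new coordinates,
\[
g=h_v,\qquad \eta=\eta(P)+v+u^2 .
\]
Put $f=h_u$ and $\theta=\sqrt t$, and consider the pentagon
\[
V=\{\,|u|\le2\theta,\ \ -\theta|u|\le v\le t\,\}.
\]
It has a re-entrant corner at $P$, and its area is at most $12\,\theta t$. We
call the two sides that meet at $P$ its \emph{lower sides}.

For small $t$, independently of $P$, we have $V\subset Q$. On $V$,
\[
\eta\ge t/2-\theta|u|+u^2\ge t/4,
\]
so $V\subset\Omega$. On the three sides given by $|u|=2\theta$ or $v=t$ we have
$\eta\ge t$. Hence $g\le G(t)$ on those three sides.

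\smallskip
\emph{Step 3: an arc on which $\nabla h$ is almost constant.} By the coarea
formula,
\[
\int_{\R}\Bigl(\int_{V\cap\{g=K\}}|df|\Bigr)dK
=\int_V|\det D^2h|\le12\,\theta t .
\]
By Sard's theorem we can therefore choose $K\in(G(t),\,G(t)+\Lambda/2)$ which is
a regular value of $g$ and of its restrictions to the lower sides, and which
satisfies
\[
\int_{V\cap\{g=K\}}|df|\le\varepsilon:=\frac{24\,\theta t}{\Lambda}.
\]
The set $V\cap\{g=K\}$ is a compact one-dimensional manifold. It misses $P$ and
meets $\partial V$ only at its endpoints, all of which lie on the lower sides.

Along the left lower side, $g$ passes from $g(P)>K$ to a value less than $K$.
So this side contains an odd number of endpoints. Consequently some component
$\Gamma$ of $V\cap\{g=K\}$ is an arc joining the two lower sides. If $m$ is any
value of $f$ on $\Gamma$, then
\begin{equation}\label{e:arc}
g=K\quad\text{and}\quad|f-m|\le\varepsilon\qquad\text{on }\Gamma .
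\end{equation}

\smallskip
\emph{Step 4: sweeping in two directions.} The arc $\Gamma$ and the two segments
joining its endpoints to $P$ bound a closed disc $\mathcal C\subset V$. This
disc contains a neighborhood of $P$ in $V$. For each choice of sign, use the
coordinates
\[
s=u,\qquad r=v\mp\theta u .
\]
This change also has determinant one, and $h_s=f\pm\theta g$. We have $r\le3t$
on $V$ and $r\le0$ on the lower sides. In particular
$\partial\mathcal C\cap\{r>0\}\subset\Gamma$.

By \eqref{e:arc} and Lemma \ref{l:sweep},
\[
|f\pm\theta g-(m\pm\theta K)|\le\varepsilon+3t
\qquad\text{on }\mathcal C\cap\{r>0\}.
\]
This set contains the points with $u=0$ and small $v>0$. By continuity, both
inequalities hold at $P$. Subtracting them, we obtain
\[
\frac{\theta\Lambda}{2}\le\theta\,(g(P)-K)\le\frac{24\,\theta t}{\Lambda}+3t .
\]
For $\mu=\Lambda/\theta$ this reads $\mu^2\le48+6\mu$, so $\mu<11$. This proves
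\eqref{e:dyadic}.
\end{proof}

\section{Injectivity of the Gauss map}\label{s:inj}

We now pass from plane sections to dimension $n$. The argument slides a quadric
until it first touches the set where lifting fails.

\begin{lem}\label{l:box}
Let $(x,y,z)\in\R\times\R\times\R^{n-2}$ be affine coordinates on $\R^n$. For
$b,\delta>0$ let
\[
Q=\{\,|x|\le1,\ |y|\le b,\ |z|\le\delta\,\}.
\]
Suppose that a lift is given over the top face $\{y=b\}$ of $Q$, and that it can
be continued along each vertical segment of $Q$ with $|x|=1$. Then it can be
continued down to $y=0$ along each vertical segment of $Q$ with $z=0$.
\end{lem}

\begin{proof}
Let $E$ be the set of points $q\in Q$ such that the given lift cannot be
continued along the closed vertical segment from the top face to $q$. This set
is compact. Vertical continuation defines a lift $\sigma$ over $Q\setminus E$.
Let $h$ be its support function on the interior of $Q\setminus E$.

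Suppose that $E$ contains a point with $z=0$ and $y\ge0$. Put
\[
\Phi=y+\alpha x^2-\beta|z|^2,\qquad \alpha=b/2,\quad\beta=2b/\delta^2 ,
\]
and let $p$ be a maximum point of $\Phi$ on $E$. Then $\Phi(p)\ge0$. By
hypothesis, $E$ misses the faces $y=b$ and $|x|=1$. On the faces $y=-b$ and
$|z|=\delta$ we have $\Phi<0$. Hence $p$ is interior to $Q$. Moreover, $\sigma$
is defined on $Q\cap\{\Phi>\Phi(p)\}$.

Let $e=(0,1,0)$. For each $\zeta\in\R^{n-2}$ with $\beta|\zeta|^2<\alpha$, let
$w_\zeta$ be the vector of the form $(1,*,\zeta)$ such that
$d\Phi_p(w_\zeta)=0$. Then
\[
\Phi(p+sw_\zeta+te)-\Phi(p)=t+(\alpha-\beta|\zeta|^2)s^2 .
\]
By Lemma \ref{l:det}, Proposition \ref{p:concave} applies to the function
$(s,t)\mapsto h(p+sw_\zeta+te)$. Thus the derivatives of $h$ in the directions
$w_\zeta$ and $e$ remain bounded at $p+te$ as $t\downarrow0$.

Finitely many of the vectors $w_\zeta$, together with $e$, span $\R^n$. Hence
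$\nabla h(p+te)$ remains bounded, and so does $h(p+te)$. By \eqref{e:X},
$X\circ\sigma$ is bounded on the vertical segment above $p$. Lemma \ref{l:lift}
now gives $p\notin E$, a contradiction.
\end{proof}

\begin{lem}\label{l:triangle}
Let $T\subset\R^n$ be a closed triangle. Every lift over the union of two sides
of $T$ extends to a lift over $T$.
\end{lem}

\begin{proof}
We may assume that $T$ is nondegenerate. For $0<\tau\le1$, let $T_\tau$ be the
image of $T$ under the homothety of ratio $\tau$ centered at the common vertex
of the two sides. Let $I$ be the set of $\tau$ such that there is a lift over
$T_\tau$ agreeing with the given one on those sides. Then $I$ is an interval, it
is open in $(0,1]$, and it contains all small $\tau$. It is enough to show that
$\tau_0=\sup I$ belongs to $I$.

Let $L$ be the third side of $T_{\tau_0}$. We have a lift $\sigma$ over
$T'=T_{\tau_0}\setminus L$. The given lift is defined at the two endpoints of
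$L$. It extends to lifts over small disjoint open balls $B_1,B_2$ centered at
these points. These lifts agree with $\sigma$ on the convex sets $B_i\cap T'$.

Choose affine coordinates in which $L$ lies on the $x$-axis and
$T'\subset\{y>0,\ z=0\}$. Choose them also so that $(-1,0,0)\in B_1$ and
$(1,0,0)\in B_2$ are relative interior points of $L$. For small $b$ and
$\delta$, the box $Q$ of Lemma \ref{l:box} has the following properties:
\begin{itemize}
\item $Q\cap\{y>0,\ z=0\}\subset T'$;
\item its faces $|x|=1$ lie in $B_1\cup B_2$;
\item the restriction of $\sigma$ to $Q\cap\{y=b,\ z=0\}$ extends to a lift over
the top face.
\end{itemize}
The lifts over $B_1$ and $B_2$ continue this last lift along the vertical
segments with $|x|=1$. By Lemma \ref{l:box}, $\sigma$ extends continuously to
the points of $L$ with $|x|\le1$. The remaining points of $L$ lie in
$B_1\cup B_2$. Hence $\sigma$ extends to $T_{\tau_0}$.
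\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, part a)]
Fix $q\in M$. Let $U_q$ be the set of endpoints of paths in $M$ that start at
$q$ and are mapped by $N$ to geodesic arcs of length less than $\pi$. The set
$U_q$ is open, and $N$ is injective on it. It is disjoint from the closed
discrete set $D=N^{-1}(-N(q))$.

Let $q_1\in\overline{U_q}\setminus D$. Choose an open hemisphere containing
$N(q)$ and $N(q_1)$. Take $q_2\in U_q$ so close to $q_1$ that $N(q_2)$ lies in
this hemisphere and the short arc from $N(q_2)$ to $N(q_1)$ lifts to a path from
$q_2$ to $q_1$. We then have a lift over two sides of the triangle with vertices
$N(q)$, $N(q_2)$, $N(q_1)$. By Lemma \ref{l:triangle}, $q_1\in U_q$.

Thus $U_q$ is open and closed in the connected set $M\setminus D$, so
$U_q=M\setminus D$. This holds for every $q$. Hence $N$ is injective, and the
open set $N(M)$ contains the shorter arc between any two of its points that are
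not antipodal.

Suppose that $N(M)$ contains two antipodal points $\pm\omega$. The shorter arcs
from $\omega$ to points near $-\omega$ cover $\Sp^n\setminus\{-\omega\}$. So
$N(M)=\Sp^n$ and $M$ is compact, contrary to the hypothesis.

Therefore $\{t\omega:t>0,\ \omega\in N(M)\}$ is an open convex cone that does
not contain the origin. Such a cone lies in an open half-space bounded by a
hyperplane through the origin.
\end{proof}

\section{The index at infinity}\label{s:index}

In \cite{GPR} the behavior of a planar field at infinity is read from the
integral of its divergence. We apply the same principle to a field built from
the first Newton tensor $H\,\mathrm{Id}-A$. The divergence identity below is
classical \cite{R}, and the cutoff argument is Gaffney's \cite{Ga}.

\begin{proof}[Proof of Theorem \ref{B}, part b)]
By part a) there is a unit vector $e$ with $\langle e,N\rangle>0$ on $M$. Let
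$e^T$ be the tangential part of $e$, and put
\[
Z=(H\,\mathrm{Id}-A)\,e^T .
\]
By the Codazzi equation, $H\,\mathrm{Id}-A$ is divergence free. Also
$\nabla e^T=-\langle e,N\rangle A$. Hence, by the Gauss equation,
\begin{equation}\label{e:div}
\dv Z=-\langle e,N\rangle\Bigl(H^2-\sum_ik_i^2\Bigr)
=-\langle e,N\rangle\Scal .
\end{equation}

Since $n-1\ge2$, condition (H1) implies that the product of any $n-1$ of the
numbers $|k_i|$ is at least $c^{(n-1)/2}$. Therefore
\[
|Z|\le(n-1)\max_i|k_i|\le(n-1)\,c^{-(n-1)/2}\,|\det A| .
\]
As $N$ is injective, $\int_M|\det A|\le\operatorname{vol}(\Sp^n)$. Thus $|Z|$ is
integrable on $M$.

Let $\rho$ be the intrinsic distance from a fixed point, and put
\[
\chi_j=\min\bigl\{1,\max\{0,\,2-\rho/j\}\bigr\}.
\]
These Lipschitz functions have compact support, because $M$ is complete, and
they increase to $1$. By Green's formula,
\[
\Bigl|\int_M\chi_j\dv Z\Bigr|
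=\Bigl|\int_M\langle\nabla\chi_j,Z\rangle\Bigr|
\le\frac1j\int_M|Z|\longrightarrow0 .
\]
If $\Scal$ had no zero, then by \eqref{e:div} $\dv Z$ would have a constant
strict sign. The left-hand side would then be positive and nondecreasing in $j$,
which is impossible.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:proof}

We use the first part of the principal curvature theorem of Smyth and Xavier.

\begin{thm}[\cite{SX}]\label{t:SX}
Consider a complete orientable hypersurface immersed in $\R^{n+1}$. Let
$\Lambda^+$ and $\Lambda^-$ be the sets of positive and of negative values taken
by its principal curvatures. If both sets are nonempty, then
$\inf\Lambda^+=\sup\Lambda^-=0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $|H|$ is bounded on $X^{-1}(B)$ for every ball $B$. Passing to a
double cover if necessary, we may assume that $M$ is oriented. By the Gauss
equation, the condition $\Ric\le-c$ says that
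\begin{equation}\label{e:ric}
k_i(k_i-H)\ge c,\qquad i=1,\dots,4 .
\end{equation}
In particular no $k_i$ vanishes, so the number of positive principal curvatures
is constant on $M$. This number is neither $0$ nor $4$, since otherwise the
Ricci curvature would be positive. A compact hypersurface has a point where all
principal curvatures have the same sign, so $M$ is not compact. After reversing
the normal if necessary, two cases remain.

\smallskip
\emph{Case 1: $k_1>0>k_2,k_3,k_4$.} For $i=2$, inequality \eqref{e:ric} reads
\[
|k_2|\,(k_1-|k_3|-|k_4|)\ge c,
\]
so $k_1|k_2|\ge c$. For $i=3$ it gives $k_1>|k_2|$. Hence $k_1>\sqrt c$
everywhere, which contradicts Theorem \ref{t:SX}. This case is already contained
in \cite{SX}.

\smallskip
\emph{Case 2: two positive and two negative principal curvatures.} Write them as
$a,b,-a',-b'$, with $0<a\le b$ and $0<a'\le b'$. Applied to $a$ and to $-a'$,
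inequality \eqref{e:ric} gives
\begin{equation}\label{e:two}
a'+b'-b\ge\frac ca,\qquad a+b-b'\ge\frac c{a'} .
\end{equation}
Adding these, we get $a+a'\ge c\,(a+a')/(aa')$, that is, $aa'\ge c$. So any two
principal curvatures of opposite signs have a product of absolute value at least
$c$.

By \eqref{e:two} we also have $2b\ge a+b>b'\ge a'$. Hence
$ab\ge aa'/2\ge c/2$, and in the same way $a'b'\ge c/2$. Thus (H1) holds with
the constant $c/2$.

Next, \eqref{e:ric} gives $|k_i|(|k_i|+|H|)\ge c$, and therefore
\[
|k_i|\ge\frac{c}{\sqrt c+|H|}.
\]
Together with our assumption on $H$, this is (H2). By Theorem \ref{B}, the
scalar curvature vanishes somewhere. This contradicts $\Scal\le-4c$.

\smallskip
Finally, a proper immersion is complete, and its mean curvature is bounded on
the preimage of each ball. This proves the last assertion.
\end{proof}

\begin{rem}\label{r:SX}
In Case 2, inequality \eqref{e:ric} gives $-a'<H<a$. If the sectional curvature
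is bounded above, then $a^2\le ab$ and $a'^2\le a'b'$ are bounded. If it is
bounded below, then $a^2\le2ab'$ and $a'^2\le2a'b$ are bounded, by
\eqref{e:two}. In either situation $H$ is bounded on all of $M$. Thus Theorem
\ref{A} includes the four-dimensional result of \cite{SX}.
\end{rem}

\begin{rem}
For every $n\ge3$, Theorem \ref{B} proves the conjecture for properly immersed
hypersurfaces that satisfy (H1). However, when $n\ge5$ the bound on the Ricci
curvature does not imply (H1) pointwise. For example, the numbers
\[
1/T,\quad 1/T,\quad 2T,\quad -2T,\quad -2T
\]
satisfy $k_i(k_i-H)\ge1$ for all $T\ge1$, while the product of the first two
tends to zero as $T\to\infty$.
\end{rem}

\end{document}
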